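# Spectral Fluctuations Beyond the Integrable Scale in Interacting Kicked Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral fluctuations are usually expected to grow with the regularity of the classical dynamics. For a kicked chain of $N$ spins of size $j$, the trace of the propagator is of order $j^{N/2}$ in the integrable case. For two time steps of the non-integrable chain, a growth $j^{\alpha_0N}$ with $\alpha_0$ up to $1/4$ has been reported. We treat longer times. For every even time $T\ge4$ we give explicit parameters near which the trace reaches $j^{N/2}$. Near one fixed parameter point we prove that it exceeds $j^{\alpha N}$ for any given $\alpha<1$, provided $T$ and $N$ are multiples of a suitable integer. The limit $1$ is optimal. The bounds refer to the maximum over a parameter window that shrinks as $j\to\infty$. They carry over to the largest eigenvalue of the dual operator and to the form factor averaged over any fixed neighbourhood. The effect is due to periodic orbits along which the chain cancels its own interaction to arbitrarily high order.

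## 1. Introduction

Periodic orbit theory relates the spectrum of a quantum system to the dynamics of its classical limit [1]. For a kicked system with Floquet operator $\hat U$, the Fourier coefficients of the density of eigenphases are the traces of the powers of $\hat U$. Semiclassically they are sums over the periodic orbits (POs) of period $T$,

$$\operatorname{Tr}\hat U^T\sim\sum_{\rm PO}A_{\rm PO}\,e^{i\mathcal S_{\rm PO}/\hbar}.\tag{1}$$

The amplitudes reflect the type of dynamics. They are independent of $\hbar$ for non-degenerate orbits and grow as $\hbar^{-N/2}$ for the tori of an integrable map with $N$ degrees of freedom. Bifurcating orbits give other fractional powers [2–4].

For many particles neither side of (1) is easy to evaluate. In chains with nearest-neighbour coupling one can use the duality [5, 6]

$$\operatorname{Tr}\hat U^T=\operatorname{Tr}\hat W^N,\tag{2}$$

where $\hat W$ propagates along the chain and does not depend on $N$. Akila, Gutkin, Braun, Waltner and Guhr applied it to kicked spins of size $j\sim\hbar^{-1}$ [7, 8]; see also the review [9]. For $T=2$ they found, from numerics and an approximate diagonalization, that manifolds of POs make the largest eigenvalue of $\hat W$ grow as $j^{\alpha_0}$. The traces then grow as $j^{\alpha_0N}$. Their largest exponent was $\alpha_0=1/4$, which placed the chain between the chaotic value $0$ and the integrable value $1/2$. They left open whether large fluctuations exist for $T>2$.

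We show that they do, and that the integrable value is not a ceiling. The exponent $1/2$ is reached at every even $T\ge4$. Our main result concerns the Ising chain with $J=\pi/8$ and a transverse kick by a quarter turn. For every $k\ge2$ there are times at which the exponent near this point is at least

$$\alpha_k=\frac{k+1}{k+3}.\tag{3}$$

These numbers exceed $1/2$ and tend to $1$, the largest value that the Hilbert space dimension allows. We prove the bounds for the full quantum trace, so that cancellations between orbits are accounted for. To do so we let the parameters vary in a window that shrinks to a point as $j\to\infty$.

The responsible orbits follow a cellular automaton. Seen from such an orbit, the interaction is switched back and forth in sign, as in dynamical decoupling [10, 11]. Here the pulse sequence is produced by the chain itself and is fixed by the initial condition. The scarring orbits of [12] cancel the exchange field on the orbit, whereas ours cancel it to high order in a whole neighbourhood. Orbits of arbitrarily high degeneracy are known to arise when a map can be perturbed freely [13, 14]. In our case the map is fixed, and their existence follows from a saturation property of nilpotent groups [15, 16].

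Section 2 defines the model and section 3 constructs the orbits. The bounds on the traces are stated and proved in section 4. Section 5 draws the consequences for the dual operator and the form factor, and section 6 concludes. Two appendices contain the coherent state estimates and the algebraic part of the construction.

## 2. Model

We consider the kicked spin chain of [8] on a ring with an even number $N\ge4$ of spins and integer $j$. We put $\hbar=(j+1/2)^{-1}$ and $\hat{\mathbf n}_m=\hbar\hat{\mathbf S}_m=(\hat x_m,\hat y_m,\hat z_m)$. One time step consists of an Ising coupling $J$ with torsion $V$ and a kick $\exp(-2i\,\mathbf b\cdot\hat{\mathbf S}_m)$, with $\mathbf b$ in the $xz$-plane.

In Euler angles the kick reads $e^{-i\gamma\hat S^z}e^{-i\beta\hat S^x}e^{-i\gamma\hat S^z}$. After a cyclic permutation of factors, which changes no trace, the Floquet operator is

$$\hat U=\exp\Big(-i\beta\sum_m\hat S_m^x\Big)\exp\Big(-\frac i\hbar\sum_m\big[4J\hat z_m\hat z_{m+1}+4V\hat z_m^2+2\gamma\hat z_m\big]\Big).\tag{4}$$

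We write $\mathbf p=(J,V,\beta,\gamma)$. The integrable case is $\beta=0$.

A classical state is a point $\xi=(\mathbf n_1,\dots,\mathbf n_N)$ of $(S^2)^N$. It evolves by the map $\Phi$,

$$\mathbf n_m(t+1)=R_x(\beta)R_z\big(\theta_m(t)\big)\mathbf n_m(t),\qquad \theta_m=4J(z_{m-1}+z_{m+1})+8Vz_m+2\gamma .\tag{5}$$

Throughout, constants $c,C>0$ may depend on $N$ and $T$, but not on $j$.

## 3. Periodic Orbits

### 3.1. General Properties

Let $V=0$ and consider a PO with initial point $\bar\xi$. Bars denote values on this orbit, and $\rho=|\xi-\bar\xi|$ is the Euclidean distance from $\bar\xi$. We attach to each spin the co-moving frame

$$G_m(0)=\mathbb 1,\qquad G_m(t+1)=R_x(\beta)R_z\big(\bar\theta_m(t)\big)G_m(t).$$

In the variables $G_m(t)^{-1}\mathbf n_m(t)$ the orbit is at rest, and the $z$-axis points along $\mathbf e_m(t)=G_m(t)^{-1}\mathbf e_z$. By (5), step $t$ rotates spin $m$ about $\mathbf e_m(t)$ by the angle $4J(\delta z_{m-1}+\delta z_{m+1})$. It is therefore the time-one flow of

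$$H_t=4J\sum_m\delta z_m\,\delta z_{m+1},\qquad \delta z_m=\mathbf e_m(t)\cdot\mathbf n_m-\bar z_m(t).\tag{6}$$

If $G_m(T)=\mathbb 1$ for all $m$, then $\Phi^T$ is the composition of these flows for $0\le t<T$.

We speak of a *checkerboard orbit* if spin $m$ sits at a pole, $s_m(t)\mathbf e_z$ with $s_m(t)=\pm1$, whenever $m+t$ is even. Translates by one site are included. At a pole $\delta z_m=O(\rho^2)$, and every bond contains a spin at a pole. Hence $H_t=O(\rho^3)$, and each step has the form $\mathrm{id}+O(\rho^2)$.

We call the orbit *flat of order* $\nu$ if

$$\Phi^T\xi-\xi=O(\rho^\nu).\tag{7}$$

### 3.2. Orbits of Period Two

Let

$$V=0,\qquad \gamma=\pi/2-4J,\qquad 0<\beta<\pi.\tag{8}$$

Place the spins with even $m+t$ at $\mathbf e_z$ and the others at $R_x(\beta)\mathbf e_z$. The latter have $\bar\theta=\pi$. Since $R_x(\beta)R_z(\pi)R_x(\beta)=R_z(\pi)$, they return to the pole in one step, and we have a checkerboard orbit of period two.

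A spin at the pole has $\bar\theta=\pi+\Theta$ with $\Theta=-8J(1-\cos\beta)$. Thus $G_m(t+2)=R_z(\Theta)G_m(t)$ at its pole times. For even $T\ge4$ we choose the resonant coupling

$$J=J_*=\frac{\pi l}{2T(1-\cos\beta)},\qquad l\in\mathbb Z\ \text{ not divisible by }T/2 .\tag{9}$$

Then $T\Theta/2\in2\pi\mathbb Z$, so that $G_m(T)=\mathbb 1$, while $\Theta\notin2\pi\mathbb Z$.

At the times when spin $m$ is off the pole, $\mathbf e_m(t)$ advances about $\bar{\mathbf n}_m(0)$ by $-\Theta$ every two steps. Its transverse component therefore sums to zero over $T$ steps. The cubic part of $H_t$ is linear in these transverse components, so the cubic part of $\sum_tH_t$ vanishes. Quadratic terms add when maps of the form $\mathrm{id}+O(\rho^2)$ are composed. Hence the orbit is flat of order $3$.

The orbit is singled out by the function

$$E(\xi)=\sum_m(1-z_m)(1-z_{m+1})\ge0 .\tag{10}$$

It vanishes exactly when each bond contains a spin at the north pole. No spin can be there at two consecutive times. Therefore $E(\xi)+E(\Phi^{-1}\xi)$ vanishes only on the set $\Gamma$ consisting of the two points of our orbit.

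Near such a point, $E(\xi)$ bounds the squared deviations of one sublattice from above, up to a constant, and $E(\Phi^{-1}\xi)$ bounds those of the other. Since $\Phi$ permutes $\Gamma$, we obtain for both signs

$$E(\xi)+E(\Phi^{\pm1}\xi)\ge c\,\operatorname{dist}(\xi,\Gamma)^2 .\tag{11}$$

### 3.3. Quarter-Turn Kick

We now fix

$$J=\pi/8,\qquad V=0,\qquad\beta=\pi/2,\qquad\gamma=0,\tag{12}$$

which corresponds to $\mathbf b=(\pi/4,0,0)$, and take $T$ divisible by $4$. The kick maps $(x,y,z)$ to $(x,-z,y)$, and $\theta_m=\frac\pi2(z_{m-1}+z_{m+1})$.

This is not a weakly interacting chain. At the fixed point with all spins along $\mathbf e_x$, the stability matrix for wave number $\omega$ has trace $\pi\cos\omega$. In a long chain more than half of these modes are hyperbolic.

#### 3.3.1. The automaton

On a checkerboard orbit a spin at a pole has $\bar\theta=0$ and is kicked to the equator. There it has $\bar\theta=0$ if its neighbours are at opposite poles, and moves on to the other pole. Otherwise it has $\bar\theta=\pm\pi$ and returns to the pole it came from. The checkerboard orbits are thus the solutions of

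$$s_m(t+1)\,s_m(t-1)=s_{m-1}(t)\,s_{m+1}(t),$$

which is the reversible automaton known as rule 90R [17]. It is a discrete wave equation with the general solution

$$s_m(t)=f(u)\,g(u+m),\qquad t=2u+m,\tag{13}$$

where $f$ and $g$ are arbitrary sequences of signs.

All frames $G_m(t)$ preserve the $x$-axis up to sign. At pole times $\mathbf e_m(t)=s_m(t)\bar{\mathbf n}_m(0)$. At equator times $G_m(t+2)=R_x(\pi)R_z(\bar\theta_m)G_m(t)$, which gives $\mathbf e_m(t+2)=-\mathbf e_m(t)$. At these times we can therefore write $\mathbf e_m(t)=(-1)^{\lfloor t/2\rfloor}\mathbf a_m$, with a fixed unit vector $\mathbf a_m$ orthogonal to $\bar{\mathbf n}_m(0)$ and $\mathbf e_x$. If the orbit has period $T$, then $G_m(T)$ fixes both $\mathbf a_m$ and $\bar{\mathbf n}_m(0)$. Hence $G_m(T)=\mathbb 1$.

We use the co-moving coordinates $a_m=\mathbf a_m\cdot\mathbf n_m$ and $b_m=\pm x_m$, with the sign that makes the frame right-handed, together with $I_m=1-\bar{\mathbf n}_m(0)\cdot\mathbf n_m$. Then (6) becomes, without approximation,

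$$H_t=\sum_{m+t\ \rm even}(-1)^uf(u)g(u+m)\,h_m,\qquad h_m=-\frac\pi2(-1)^{\lfloor m/2\rfloor}I_m(a_{m-1}+a_{m+1}).\tag{14}$$

Let $X_m$ be the time-one flow of $h_m$. The maps $X_m$ and $X_{m'}$ commute for $|m-m'|\ge2$. The dynamics is thus a brickwork circuit of gates $X_m^{\pm1}$, whose signs are selected by $f$ and $g$.

#### 3.3.2. Flat orbits

This freedom suffices to cancel the circuit to any order. Let $k\ge2$ and $q=2k+5$. In Appendix B we prove the following.

*There are an integer $T_k$ divisible by $4q$ and sequences $f,g$ of period $T_k/2$, with mean values $\langle f\rangle=1-1/q$ and $\langle g\rangle=1-2/q$, such that the orbit (13) is flat of order $k+2$ whenever $T$ and $N$ are multiples of $T_k$.*

For later use we note that

$$\mu=\langle f\rangle\langle g\rangle=(1-1/q)(1-2/q)>1/2 .\tag{15}$$

#### 3.3.3. Selection of the orbits

The chain has many other POs, about which we know nothing. To separate them from the checkerboard orbits we use the pair of sums

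$$\mathcal E(\xi)=(\mathcal E_1,\mathcal E_2)=\sum_{t=0}^{T-1}\sum_m\big(z_m(t)^2,\ z_m(t)\big),\qquad \mathcal E_*=\frac{NT}2\,(1,\mu).$$

Let $\Gamma$ now denote the set of fixed points of $\Phi^T$ with $\mathcal E=\mathcal E_*$. We show that $\Gamma$ consists of checkerboard orbits, so that it is finite. We also show that near each of its points, in local coordinates $\zeta$,

$$\mathcal E(\bar\xi+\zeta)-\mathcal E_*=Q(\zeta)+O(|\zeta|^3),\qquad|Q(\zeta)|\ge c|\zeta|^2,\tag{16}$$

where $Q$ is a pair of quadratic forms.

*Planar motion.* Equation (5) gives $z_m(t)^2+z_m(t+1)^2=1-x_m(t+1)^2$. Therefore

$$\mathcal E_1=\frac{NT}2-\sum_{t\ \rm odd}\sum_mx_m(t)^2 .\tag{17}$$

On a PO the same formula holds with even $t$. Hence all $x_m(t)$ vanish on $\Gamma$, and (5) reduces to

$$y_m(t)\sin\theta_m(t)=0,\qquad z_m(t+1)=-z_m(t-1)\cos\theta_m(t),\qquad z_m(t)^2+z_m(t+1)^2=1.\tag{18}$$

Whenever spin $m$ is off the poles, the first relation requires either $z_{m-1}=-z_{m+1}$ or $z_{m-1}=z_{m+1}=\pm1$. By the third relation every spin is off the poles at some time, and $|z_{m-1}|=|z_{m+1}|$ then holds at all times. So $|z_m(t)|$ depends only on the parities of $m$ and $t$.

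*Checkerboard pattern.* Consider the sum of $z_m$ over the times of one parity. Suppose the neighbours of spin $m$ are not at the poles at the times $t$ of the other parity. Then $\theta_m(t)=0$ or $z_m(t\pm1)=0$. In both cases $z_m(t+1)=-z_m(t-1)$, and the sum vanishes by periodicity.

The neighbours can be at the poles for one parity only. Each spin therefore contributes at most $T/2$ to $\mathcal E_2$, and each sublattice at most $NT/4$. By (15), $\mathcal E_2>NT/4$, so each sublattice contains a spin with a non-zero sum. It follows that both sublattices alternate between pole and equator. A spin with a non-zero sum collects it at its own pole times, and these must be opposite to the pole times of its neighbours. This is the checkerboard pattern.

*Local behaviour.* On a checkerboard orbit of period $T$, the sequences $f$ and $g$ are periodic and $\mathcal E_2=\frac{NT}2\langle f\rangle\langle g\rangle$. In particular, the flat orbit of section 3.3.2 belongs to $\Gamma$.

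For any point of $\Gamma$ we may change the signs of $f$ and $g$ together so that both means are positive. Then $\langle f\rangle+\langle g\rangle\ge2\sqrt\mu>1$. Since $fg\ge f+g-1$, every spin has a positive sum over its pole times,

$$M_m=\sum_ts_m(t)\ge\tfrac T2\big(\langle f\rangle+\langle g\rangle-1\big)>0 .$$

Close to the orbit, a spin at the equator is rotated about $\mathbf a_m$ by an angle $O(\rho^2)$. A spin at a pole is rotated about $\bar{\mathbf n}_m(0)$ by an angle $O(\rho)$. With $|b|^2=\sum_mb_m^2$ this gives

$$a_m(t)=a_m+O(|b|\rho+\rho^3),\qquad b_m(t)=b_m+O(\rho^2),\qquad I_m(t)=\tfrac12(a_m^2+b_m^2)+O(\rho^3).$$

The terms of $\mathcal E_2$ that are linear in $a_m$ alternate in time and cancel. Together with (17) we find

$$\mathcal E_1-\frac{NT}2=-\frac T2|b|^2+O(\rho^3),\qquad \mathcal E_2-\frac{\mu NT}2=-\frac12\sum_mM_ma_m^2+O(|b|\rho+\rho^3).$$

The first quadratic form vanishes only for $b=0$, and there the second is negative definite. This proves (16).

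## 4. Spectral Fluctuations

We prove the following two bounds. Both hold for all sufficiently large $j$.

*Even times.* Let $T\ge4$ be even and let $J_*$ be given by (9). For every even $N\ge4$ and every $\epsilon>0$, along the line (8) with fixed $\beta$,

$$\max_{|J-J_*|\le j^{-1/2+\epsilon}}\big|\operatorname{Tr}\hat U^T\big|\ \ge\ c\,j^{N/2}.\tag{19}$$

*Long times.* Let $J=\pi/8$, $\beta=\pi/2$ and $k\ge2$. For all multiples $T$ and $N$ of $T_k$,

$$\max_{|V|,|\gamma|\le Cj^{-\alpha_k}}\big|\operatorname{Tr}\hat U^T\big|\ \ge\ c\,j^{\alpha_kN},\qquad\alpha_k=\frac{k+1}{k+3}.\tag{20}$$

The exponents are easy to anticipate. Around an orbit that is flat of order $\nu$, the action varies by less than $\hbar$ within a radius $r\sim\hbar^{1/(\nu+1)}$. This ball contains about $j^Nr^{2N}$ states, which add up in phase. What needs proof is that the rest of phase space does not cancel them. As in the usual extraction of orbits from spectra [1, 7], we separate the orbits by a Fourier transform, here taken over the parameters.

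### 4.1. Return Amplitude

Let $|\xi\rangle$ be the product of spin coherent states and $d\xi$ the uniform probability measure on $(S^2)^N$. Then $\operatorname{Tr}\hat B=(2j+1)^N\int\langle\xi|\hat B|\xi\rangle\,d\xi$ for any operator $\hat B$. From now on $\hat U$ refers to the centre of the window, where $V=0$.

We write $\hat A(t)=\hat U^{-t}\hat A\hat U^t$. If $\hat A$ is a polynomial in the spin components with classical symbol $A$, then $\hat A(t)$ has the symbol $A\circ\Phi^t$. For any linear combinations $\hat A_i$ of such evolved operators, with symbols $A_i$, Appendix A shows that

$$\Big\|\prod_{i=1}^p\big(\hat A_i-A_i(\xi)\big)|\xi\rangle\Big\|\le C\prod_{i=1}^p\big(\hbar^{1/2}|\nabla A_i(\xi)|+\hbar\big),\tag{21}$$

uniformly in $\xi$.

We need three properties of the return amplitude $F(\xi)=\langle\xi|\hat U^T|\xi\rangle$ near a checkerboard orbit with $G_m(T)=\mathbb 1$.

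*Value on the orbit.* Expanding the exponent in (4) about the values $\bar z_m(t)$ gives the exact counterpart of (6),

$$\hat U^T=e^{i\mathcal S/\hbar}\,\hat G(T)\,e^{-i\hat H_{T-1}/\hbar}\cdots e^{-i\hat H_0/\hbar},\qquad\mathcal S=4J\sum_{t,m}\bar z_m(t)\bar z_{m+1}(t).$$

Here $\hat G(T)$ represents the rotations $G_m(T)$ and equals $\mathbb 1$, because $j$ is an integer. In each term of $\hat H_t$, the factor $\delta\hat z_m$ at the pole acts on $|\bar\xi\rangle$ as the number $\mp\hbar/2$. The other factor gives a vector of norm $O(\hbar^{1/2})$. Hence $\|\hat H_t|\bar\xi\rangle\|=O(\hbar^{3/2})$, and

$$F(\bar\xi)=e^{i\mathcal S/\hbar}+O(\hbar^{1/2}).\tag{22}$$

*Variation near a flat orbit.* Let $\hat n=\mathbf e\cdot\hat{\mathbf n}_m$ be a spin component, and let $L$ be the derivative along the rotation of spin $m$ about $\mathbf e$. Rotations map coherent states to coherent states, so

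$$\hbar LF=i\langle\xi|[\hat n,\hat U^T]|\xi\rangle=i\langle\xi|\hat U^T\big(\hat n(T)-\hat n\big)|\xi\rangle .$$

With the displacement $\Delta=n\circ\Phi^T-n$, estimate (21) yields

$$\hbar LF=i\Delta F+O\big(\hbar^{1/2}|\nabla\Delta|+\hbar\big).\tag{23}$$

If the orbit is flat of order $\nu\ge2$, then $\Delta=O(\rho^\nu)$ and $\nabla\Delta=O(\rho^{\nu-1})$. We reach $\xi$ from $\bar\xi$ by rotating the spins one at a time through angles $O(\rho)$. Integrating (23) along this path, and using $2\rho^\nu\hbar^{-1/2}\le\rho^{\nu+1}/\hbar+\rho^{\nu-1}$, we obtain

$$|F(\xi)-F(\bar\xi)|\le C\big(\rho^{\nu+1}/\hbar+\rho\big).\tag{24}$$

*Oscillation near a less flat orbit.* We use local coordinates in which $d\xi$ is Lebesgue measure. Suppose the Taylor series of $\Phi^T\xi-\xi$ starts with a non-zero term of degree $\nu\ge2$. Choose $\hat n$ such that the part $\Delta_0$ of $\Delta$ of this degree is non-zero. Let $r\to0$ with $r^{\nu+1}/\hbar\to\infty$.

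Put $\xi=\bar\xi+r\zeta$ in (23), multiply by $r^{-\nu}\chi(\zeta)$ with $\chi$ smooth and compactly supported, and integrate. After an integration by parts the left side is $O(\hbar/r^{\nu+1})$. The error term is $O(\hbar^{1/2}/r+\hbar/r^\nu)$. Both tend to zero, so $\int\chi\Delta_0F\,d\zeta\to0$.

Since $\Delta_0\ne0$ almost everywhere, the functions $\chi\Delta_0$ are dense in $L^1$. As $|F|\le1$, it follows that

$$\int w(\zeta)F(\bar\xi+r\zeta)\,d\zeta\to0\quad\text{for every integrable }w.\tag{25}$$

### 4.2. Even Times

Let $\hat E\ge0$ be the operator obtained from (10) by replacing $z_m$ with $\hat z_m$. Put $r=\eta\hbar^{1/4}$, with a small constant $\eta$ to be fixed later.

Choose a Schwartz function $\varphi$ whose Fourier transform $\int\varphi(\tau)e^{-i\tau y}d\tau$ equals $e^{-y}$ for $y\ge0$. Writing the traces as sums over paths in the $\hat z$-basis, we get

$$\mathcal T:=\int\varphi(\tau)\operatorname{Tr}\big(\hat Ue^{-i\tau\hat E/r^2}\big)^Td\tau=\operatorname{Tr}\big(\hat Ue^{-\hat E/r^2}\big)^T.\tag{26}$$

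Up to a phase, $\hat Ue^{-i\tau\hat E/r^2}$ is the Floquet operator on the line (8) at $J=J_*+\hbar\tau/4r^2$. The range $|\tau|>j^{\epsilon/2}$ contributes less than any power of $\hbar$. It therefore suffices to show $|\mathcal T|\ge cj^{N/2}$.

Let $D(\xi)=\langle\xi|(\hat Ue^{-\hat E/r^2})^T|\xi\rangle$. All factors are contractions. Keeping only the first and the last damping factor gives

$$|D(\xi)|\le\big\|e^{-\hat E(-1)/r^2}|\xi\rangle\big\|\ \big\|e^{-\hat E/r^2}|\xi\rangle\big\| .$$

Let $\hat A\ge0$ be either $\hat E$ or $\hat E(-1)$. Its symbol is smooth and non-negative, so $|\nabla A|\le C\sqrt A$. We split the spectrum of $\hat A$ at $A(\xi)/2$ and use (21) together with $r^2\ge\hbar$. For $A=A(\xi)\ge r^2$ this gives

$$\big\|e^{-\hat A/r^2}|\xi\rangle\big\|\le e^{-A/2r^2}+(2/A)^{2p}\big\|(\hat A-A)^{2p}|\xi\rangle\big\|\le C_p(1+A/r^2)^{-p}.$$

For $A<r^2$ the final bound is trivial. By (11) we conclude that, for every $p$,

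$$|D(\xi)|\le C_p\big(1+\operatorname{dist}(\xi,\Gamma)^2/r^2\big)^{-p}.\tag{27}$$

Next let $\xi=\bar\xi+r\zeta$ with $\bar\xi\in\Gamma$ and fixed $\zeta$. Each function $E\circ\Phi^t$ has a minimum at $\bar\xi$, so its gradient at $\xi$ is $O(r)$. By (21),

$$\big\|\big(e^{-\hat E(t)/r^2}-e^{-E(\Phi^t\xi)/r^2}\big)|\xi\rangle\big\|\le C(\hbar^{1/2}r+\hbar)/r^2\to0 .$$

We apply this to each damping factor in

$$(\hat Ue^{-\hat E/r^2})^T=\hat U^Te^{-\hat E(T-1)/r^2}\cdots e^{-\hat E(0)/r^2}.$$

The result is $D=e^{-Q(\zeta)}F+o(1)$, where $Q$ is the quadratic part of $\sum_tE\circ\Phi^t$ at $\bar\xi$. It is positive definite by (11). Dominated convergence, justified by (27), now gives

$$\mathcal T=(2j+1)^Nr^{2N}\Big[\sum_{\bar\xi\in\Gamma}\int e^{-Q(\zeta)}F(\bar\xi+r\zeta)\,d\zeta+o(1)\Big].$$

By (22), and (24) with $\nu=3$, we have $F=e^{i\mathcal S/\hbar}+O(\eta^4|\zeta|^4)+o(1)$. The two points of $\Gamma$ have the same $\mathcal S$. For sufficiently small $\eta$ the bracket therefore stays away from zero. Since $j^Nr^{2N}$ is of order $j^{N/2}$, this proves (19).

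### 4.3. Long Times

We now work at the point (12), with $\Gamma$ as in section 3.3.3. Put $\hat E=\sum_m(\hat z_m^2,\hat z_m)$ and $r=\eta\hbar^{1/(k+3)}$.

Choose a smooth function $\varphi$ supported in the unit disc such that $\psi(y)=\int\varphi(\tau)e^{-i\tau\cdot y}d^2\tau$ is non-negative and $\psi(0)>0$. The convolution square of an even bump function will do. Define

$$\mathcal T=\int\varphi(\tau)\,e^{i\tau\cdot\mathcal E_*/r^2}\operatorname{Tr}\big(\hat Ue^{-i\tau\cdot\hat E/r^2}\big)^Td^2\tau .\tag{28}$$

The operator under the trace is (4) with $V=\hbar\tau_1/4r^2$ and $\gamma=\hbar\tau_2/2r^2$. Since $\hbar/r^2=\eta^{-2}\hbar^{\alpha_k}$, it suffices to show $|\mathcal T|\ge cj^{\alpha_kN}$.

We write $\mathcal T=\operatorname{Tr}(\hat U^T\hat\Psi)$. With $\delta\hat E_t=\hat E(t)-E(\Phi^t\xi)$ and $y=(\mathcal E(\xi)-\mathcal E_*)/r^2$, the operator $\hat\Psi$ acts as

$$\hat\Psi|\xi\rangle=\int\varphi(\tau)\,e^{-i\tau\cdot y}\,e^{-i\tau\cdot\delta\hat E_{T-1}/r^2}\cdots e^{-i\tau\cdot\delta\hat E_0/r^2}|\xi\rangle\,d^2\tau .$$

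Expand the exponentials to degree $p-1$, one after another, starting from the right. By the spectral theorem, the remainder of one exponential acting on a vector $|v\rangle$ has norm at most $\|(\tau\cdot\delta\hat E_t/r^2)^p|v\rangle\|$. By (21), each factor $\delta\hat E_t/r^2$ contributes

$$\kappa=\hbar^{1/2}/r^2=O(\hbar^{1/10}),$$

where we used $k\ge2$. Powers of $\tau$ turn into derivatives of $\psi$, so that

$$\hat\Psi|\xi\rangle=\psi(y)|\xi\rangle+\sum_{\ell\ne0}\partial^\ell\psi(y)\,|v_\ell\rangle+O(\kappa^p).\tag{29}$$

The sum over multi-indices $\ell$ is finite. Each $|v_\ell\rangle$ is a combination of products of $|\ell|$ components of the $\delta\hat E_t/r^2$ applied to $|\xi\rangle$, and has norm $O(\kappa^{|\ell|})$. We choose $p$ so large that $\kappa^p=o(r^{2N})$.

*Away from $\Gamma$.* Fix a small neighbourhood of $\Gamma$. Outside it, compactness gives either $|\mathcal E-\mathcal E_*|\ge c$ or $|\Phi^T\xi-\xi|\ge c$. In the first case $\psi(y)$ and its derivatives are smaller than any power of $\hbar$.

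In the second case there is a spin component $\hat n$ with $|\Delta(\xi)|\ge c$, after reducing $c$. We use the identity

$$\Delta(\xi)\,\hat U^T=\big(\hat n-n(\xi)\big)\hat U^T-\hat U^T\big(\hat n(T)-n(\Phi^T\xi)\big).$$

Iterating it and applying (21) shows that $\langle\xi|\hat U^T|\xi\rangle$ and $\langle\xi|\hat U^T|v_\ell\rangle$ are smaller than any power of $\hbar$. The whole region thus contributes $o(j^Nr^{2N})$ to $\mathcal T$.

*Near $\Gamma$.* By (16), $|y|\ge c|\zeta|^2$ for $\xi=\bar\xi+r\zeta$ in this neighbourhood, and $y\to Q(\zeta)$ for fixed $\zeta$. The terms with $\ell\ne0$ in (29) therefore contribute $O(\kappa j^Nr^{2N})$. Dominated convergence leaves

$$\mathcal T=(2j+1)^Nr^{2N}\Big[\sum_{\bar\xi\in\Gamma}\int\psi\big(Q(\zeta)\big)F(\bar\xi+r\zeta)\,d\zeta+o(1)\Big],\tag{30}$$

where $Q$ depends on $\bar\xi$.

If $\bar\xi$ is not flat of order $k+2$, the displacement starts at a degree $\nu$ with $2\le\nu\le k+1$. Then $r^{\nu+1}/\hbar\to\infty$, and its integral in (30) tends to zero by (25).

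If $\bar\xi$ is flat of order $k+2$, we use (22) and (24). Every bond contains a spin on the equator, so $\mathcal S=0$ and

$$F(\bar\xi+r\zeta)=1+O(\eta^{k+3}|\zeta|^{k+3})+o(1).$$

All flat orbits thus contribute with the same sign, and by section 3.3.2 there is at least one. For sufficiently small $\eta$, the real part of the bracket in (30) stays above a positive constant. Since $j^Nr^{2N}$ is of order $j^{\alpha_kN}$, this proves (20).

## 5. Spectrum of the Dual Operator

In this section $\mathbf p_*$ is the centre of the window in (19) or (20), and $\alpha$ is $1/2$ or $\alpha_k$, respectively.

### 5.1. Largest Eigenvalue

The operator $\hat W$ in (2) has dimension $(2j+1)^T$ [8]. Its largest eigenvalue therefore satisfies

$$\Big(\frac{|\operatorname{Tr}\hat U^T|}{(2j+1)^T}\Big)^{1/N}\le|\tilde\lambda_{\max}|=\limsup_{N\to\infty}|\operatorname{Tr}\hat U^T|^{1/N}\le2j+1 .\tag{31}$$

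Given $\epsilon>0$, fix an admissible $N>2T/\epsilon$ and insert (19) or (20). For every large $j$ we obtain a parameter within a distance $j^{-\alpha+\epsilon}$ of $\mathbf p_*$ at which

$$|\tilde\lambda_{\max}|\ge j^{\alpha-\epsilon}.\tag{32}$$

By the equality in (31), the enhancement is thus also present when $N\to\infty$ is taken first.

To express this as an exponent, we define

$$\alpha_0(T)=\inf_\Omega\ \liminf_{j\to\infty}\ \sup_{\mathbf p\in\Omega}\frac{\ln|\tilde\lambda_{\max}|}{\ln j},$$

where $\Omega$ runs over the neighbourhoods of $\mathbf p_*$. Then $\alpha_0(T)\ge1/2$ at all points (8), (9). At the point (12), which is the case $T=4$, $l=1$, $\beta=\pi/2$ of that family, we have

$$\alpha_0(4)\ge\frac12,\qquad\frac{k+1}{k+3}\le\alpha_0(T)\le1\ \text{ for }T\in T_k\mathbb N,\qquad\sup_T\alpha_0(T)=1 .\tag{33}$$

The freedom to vary the parameters does not raise the integrable value. For $\beta=0$ the dual operator reduces to the matrix $\exp(-4iJT\hbar\sigma\sigma')$, with $|\sigma|,|\sigma'|\le j$, multiplied by diagonal phases [8]. By the large sieve inequality [18] its norm is $O(j^{1/2})$. This holds uniformly in $V$, $\gamma$ and in $J$ from a compact set not containing zero. Hence $|\operatorname{Tr}\hat U^T|\le Cj^{N/2+1}$ throughout such an integrable family.

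### 5.2. Form Factor

The bounds also apply to ensembles that do not depend on $j$. For any bounded neighbourhood $\Omega\subset\mathbb R^4$ of $\mathbf p_*$ and all large $j$,

$$K_\Omega(T)=\frac1{|\Omega|}\int_\Omega\big|\operatorname{Tr}\hat U^T\big|^2d^4\mathbf p\ \ge\ c\,j^{2\alpha N-4}.\tag{34}$$

To see this, insert eigenbases of $\hat S^z_m$ and $\hat S^x_m$ into (4). As a function of $\mathbf p$, the trace is then a finite sum of plane waves with wave vectors $O(j)$. It is therefore reproduced by convolution with $j^4\chi(j\mathbf p)$, where $\chi$ is a Schwartz function whose Fourier transform equals $1$ on a sufficiently large ball.

Evaluate this convolution at the parameter $\mathbf p_j\to\mathbf p_*$ where the maximum in (19) or (20) is attained. The complement of $\Omega$ contributes less than any power of $\hbar$. By the Cauchy–Schwarz inequality the rest is at most $Cj^2K_\Omega(T)^{1/2}$, which gives (34).

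For comparison, the integrable ensembles above have a form factor of at most $Cj^{N+2}$, and no system can exceed $(2j+1)^{2N}$.

The couplings (9) become dense as $T$ grows. Any bounded open set that meets the surface (8) therefore satisfies (34) with $\alpha=1/2$ at all sufficiently large even $T$.

## 6. Conclusion

The large spectral fluctuations found in [7, 8] for two time steps are not confined to that time, and at longer times they need not lie between the chaotic and the integrable scale. The integrable exponent is reached at every even $T\ge4$. Near the point (12), the supremum of the exponent over $T$ is exactly $1$. No manifold of POs enters the proofs. The enhancement comes from finitely many orbits around which the return map is close to the identity in all $2N$ directions.

The results have several limits. They concern the maximum over a shrinking window or the average over a fixed one, and we have not bounded the trace at the exact central parameter. Apart from the supremum in (33), we have obtained lower bounds for the exponents and not their exact values. The constants in (19), (20) and (34) depend on $N$, so a joint limit of $N$ and $j$ at a prescribed rate is not covered. Finally, we have not estimated the times $T_k$, and odd times remain open.

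## Appendix A. Coherent State Estimates

For a smooth function $A$ on $(S^2)^N$ let

$$\operatorname{Op}(A)=(2j+1)^N\int A(\xi)\,|\xi\rangle\langle\xi|\,d\xi .$$

A family $\hat A$ is a Toeplitz operator with symbol $A$ if it has an expansion $\operatorname{Op}(A+\hbar A^{(1)}+\hbar^2A^{(2)}+\cdots)$ with smooth coefficients, valid in operator norm to every order. We use two standard facts [19, 20].

1. A product of Toeplitz operators is a Toeplitz operator, and the symbols multiply.
2. A smooth function of a self-adjoint Toeplitz operator is a Toeplitz operator, whose symbol is the same function of the original symbol.

The spin components are Toeplitz operators, since $\hat{\mathbf n}_m=\hbar(j+1)\operatorname{Op}(\mathbf n_m)$. For $V=0$, conjugation by the diagonal factor of (4) leaves $\hat z_m$ unchanged. It maps $\hat x_m+i\hat y_m$ to $(\hat x_m+i\hat y_m)e^{i\hat\theta_m}$, where $\hat\theta_m$ is the angle in (5) with $z$ replaced by $\hat z$. The kick acts linearly on the components.

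Induction on $|t|$, using facts 1 and 2, now shows that $\hat A(t)$ is a Toeplitz operator with symbol $A\circ\Phi^t$ for every polynomial $\hat A$ in the spin components.

It remains to prove (21). Up to an error $O(\hbar^p)$, each factor $\hat A_i-A_i(\xi)$ equals $\operatorname{Op}(B_i)$ with

$$|B_i(\xi')|\le C\big(|\nabla A_i(\xi)|\,|\xi'-\xi|+|\xi'-\xi|^2+\hbar\big).$$

The squared norm in (21) is then an integral over a closed chain of points $\xi,\xi_1,\dots,\xi_{2p},\xi$. Each link carries an overlap

$$|\langle\xi'|\xi''\rangle|=\prod_m\big(1-|\mathbf n_m'-\mathbf n_m''|^2/4\big)^j\le e^{-j|\xi'-\xi''|^2/4}.$$

Every distance $|\xi_i-\xi|$ is at most the sum of the link lengths. Each power of a link length yields a factor $O(\hbar^{1/2})$, and each of the $2p$ Gaussian integrations compensates one factor $(2j+1)^N$. This gives (21).

## Appendix B. Construction of the Flat Orbits

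*A property of nilpotent groups.* Let $\mathfrak g$ be a finite-dimensional nilpotent Lie algebra over $\mathbb Q$, regarded as a group under the Baker–Campbell–Hausdorff product. Let $\Sigma\subset\mathfrak g$ be closed under this product. Suppose that every element of $\mathfrak g/[\mathfrak g,\mathfrak g]$ has a positive integer multiple in the image of $\Sigma$. Then every element of $\mathfrak g$ has a positive integer multiple in $\Sigma$. In particular, $\Sigma$ contains the neutral element $0$.

This is a version of the saturation theorem of Shafrir [15] and of Bodart, Ciobanu and Metcalfe [16]. We include the commutator argument of [15] in the form needed here.

We use induction on the nilpotency class, the abelian case being trivial. The last non-zero term $\mathfrak z$ of the lower central series is central and is spanned by brackets $[A,B]\in\mathfrak z$. By the induction hypothesis for $\mathfrak g/\mathfrak z$, there is an integer $\lambda>0$ such that $\Sigma$ contains

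$$\lambda A+z_1,\qquad\lambda B+z_2,\qquad-\lambda A+z_3,\qquad-\lambda B+z_4,$$

with $z_i\in\mathfrak z$. The product of their $n$-th powers is $n^2\lambda^2[A,B]+n\sum_iz_i$, and it lies in $\Sigma\cap\mathfrak z$. The same holds with $-A$ in place of $A$.

Taking $n$ large, we see that no non-zero real linear form on $\mathfrak z$ is non-negative on $\Sigma\cap\mathfrak z$. The convex cone generated by this set is therefore the whole space. Each rational vector is then a non-negative rational combination of elements of $\Sigma\cap\mathfrak z$. Clearing denominators, every element of $\mathfrak z$ has a positive multiple in $\Sigma$.

Finally, for any $A\in\mathfrak g$ we have $\lambda A+z\in\Sigma$ for some $\lambda>0$ and $z\in\mathfrak z$, and $-nz\in\Sigma$ for some $n>0$. Hence $n\lambda A\in\Sigma$.

*The algebra of the gates.* Consider the rational Lie algebra with generators $Y_m$, $m\in\mathbb Z$, subject to two relations: $[Y_m,Y_{m'}]=0$ for $|m-m'|\ge2$, and all brackets of more than $k$ generators vanish. A nested bracket $[Y_{m_1},[Y_{m_2},\dots]]$ can be non-zero only if its indices fill an interval. They then differ by at most $k-1$.

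We admit infinite sums, graded by the multiset of indices. Brackets and products remain well defined, because each graded component involves only finitely many generators.

The elements invariant under the shift $m\to m+q$ form a finite-dimensional nilpotent Lie algebra $\mathfrak g$. It is generated by the $q$ elements

$$Z_i=\sum_{m\equiv i\ ({\rm mod}\ q)}Y_m .$$

Indeed, $\mathfrak g$ is spanned by the sums over all $q$-translates of a non-zero nested bracket, and such a sum equals $[Z_{m_1},[Z_{m_2},\dots]]$. The mixed terms in the latter vanish, since for $q>2k-2$ they contain two indices more than $k-1$ apart. Consequently the $Z_i$ form a basis of $\mathfrak g/[\mathfrak g,\mathfrak g]$.

*Choice of the signs.* Let $g(n)=-1$ if $q$ divides $n$, and $g(n)=1$ otherwise. We collect the gates of (14) along the diagonals $u=\mathrm{const}$ into the ordered products

$$\Lambda_u^{\pm}=\cdots e^{\pm g(u+m+1)Y_{m+1}}\,e^{\pm g(u+m)Y_m}\cdots .$$

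Their logarithms lie in $\mathfrak g$. The linear part of $\ln\Lambda_u^\pm$ is $\pm w_u$, where

$$w_u=\sum_{i=0}^{q-1}Z_i-2Z_{-u}.$$

These vectors have period $q$ in $u$. They form a basis of $\mathfrak g/[\mathfrak g,\mathfrak g]$, because $q\ne2$.

For $0\le i<2q$ consider the block of $2q$ diagonals in which $f(i)=-1$ and $f(u)=1$ otherwise. Its group element is

$$B_i=\Lambda_{2q-1}^{\sigma_{2q-1}}\cdots\Lambda_0^{\sigma_0},\qquad\sigma_u=(-1)^uf(u).$$

Since $q$ is odd, $\sum_{u=0}^{2q-1}(-1)^uw_u=0$. The linear part of $\ln B_i$ is therefore $-2(-1)^iw_i$. The indices $i$ and $i+q$ have opposite parity, so both signs occur for every $w_i$.

The non-empty products of the $B_i$ thus satisfy the hypothesis of the first paragraph, and one of them is the identity. Let $P$ be its total number of diagonals, a multiple of $2q$. It defines $f(u)$ for $0\le u<P$, and we continue $f$ periodically. Put $T_k=2P$. The orbit (13) has period $T_k$ in both $t$ and $m$, and $\langle f\rangle=1-1/q$, $\langle g\rangle=1-2/q$.

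*Return to the spin chain.* Keep only the gates $X_m$ with $m$ in a finite interval. The Taylor polynomials of degree $k+1$ of maps $\mathrm{id}+O(\rho^2)$ form a nilpotent Lie group, in which commutators of more than $k$ elements are trivial. The $X_m$ obey the same commutation relations as the $e^{Y_m}$.

We therefore obtain a homomorphism by sending $e^{Y_m}$ to $X_m$ inside the interval and to the identity outside it. It follows that the product $\Pi'$ of the gates with $0\le u<P$, ordered by $u$ and then by $m$, equals $\mathrm{id}+O(\rho^{k+2})$.

The time-ordered product $\Pi$ of the gates with $0\le t<T_k$ is conjugate to $\Pi'$. To see this, note that the two orderings agree on every pair of non-commuting gates. For large $n$, let $\mathcal C$ be the product of the gates with $t\ge0$ and $u<nP$. By periodicity, the product of the gates with $t\ge0$ and $u<(n+1)P$ equals both $\Pi'\mathcal C$ and $\mathcal C\Pi$. Since $\mathcal C$ is a diffeomorphism that fixes $\bar\xi$, we obtain $\Pi=\mathrm{id}+O(\rho^{k+2})$.

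After $T_k$ steps, a given spin depends only on the spins and gates within a distance $T_k$. Choose the interval large enough, and fill it with periodic copies of the initial data of a ring whose length $N$ is a multiple of $T_k$. This shows that $\Phi^{T_k}\xi-\xi=O(\rho^{k+2})$ on the ring. The same holds for all powers of $\Phi^{T_k}$, which completes the proof of the statement in section 3.3.2.
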